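\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\supN}{supN}
\DeclareMathOperator{\supCN}{supCN}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Modular Supervisory Control under Partial Observation: A Short Proof for Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plant composed of modules is best controlled module by module, provided that no behavior is lost. Komenda and Masopust proved that nonconflicting local supremal normal sublanguages compose to the global one if the plant is modified observation consistent (MOC), and deduced that it suffices for the shared events to be observable. Both results assume that each module equals the projection of the global plant. We give a shorter, self-contained proof by regrouping the factors of a parallel composition. Its idea is that, if the shared events are observable, the global supervisor together with all modules but one acts on the remaining module as a normal supervisor. In this case, the proof needs neither MOC nor the assumption on the projections. The results for global specifications and for controllable and normal sublanguages follow, and no coordinator automaton is needed when the coordinated events are observable.
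\end{abstract}

\section{Introduction}
The state space of a modular discrete-event system can be exponential in the number of its modules. One therefore prefers to synthesize a supervisor for each module separately, and asks when these supervisors jointly allow as much as the best global one. Under partial observation, a standard meaning of ``best'' is the supremal normal sublanguage of the specification~\cite{LW88,WC19}.

\subsection*{Work on Complete Observation}
Willner and Heymann~\cite{WH91} showed that local synthesis is optimal for decomposable prefix-closed specifications if the shared events are controllable. Feng~\cite{Feng} and Schmidt and Breindl~\cite{SB11} obtained optimality from properties of the projections to the modules. Coordination control~\cite{KMS15} reduces a global specification to local ones by enlarging the local alphabets.

\subsection*{Work on Partial Observation}
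For prefix-closed specifications, Komenda and van Schuppen~\cite{KS07} treated modules with disjoint alphabets, and Komenda, Lin, and van Schuppen~\cite{KLS19} treated mutually normal modules.

Our subject is the theorem of Komenda and Masopust~\cite{KM}. It states that nonconflicting local solutions compose to the global solution if every module is the projection of the plant, and either the plant is modified observation consistent~\cite[Theorem~3]{KM} or the shared events are observable~\cite[Theorem~8]{KM}. The second form is the one that can be checked in general, since Miao et al.~\cite{MKMJ26} have shown that modified observation consistency (MOC) is undecidable.

The only earlier proof known to us is the one in~\cite{KM}. It shows that projections preserve normality under MOC, and derives the first form from this. It then obtains MOC from observable shared events by building an auxiliary composition of $n+1$ strings, projecting it by a cited distributive law, and arguing that the result is nonempty.

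We replace this route by one regrouping. A prefix-closed language is normal exactly when it is the plant composed with a language $S$ of observations. For the first of $n$ modules, we write
\[
  (L_1\parallel\cdots\parallel L_n)\parallel S
  = L_1\parallel(L_2\parallel\cdots\parallel L_n\parallel S).
\]
If the shared events are observable, the last parenthesis meets $L_1$ in observable events only. Seen from $L_1$, it is thus again a language of observations, and so the local behavior is normal. The opposite regrouping shows that local normal languages compose to a global one.

This proof (Theorem~\ref{main}) relies on no cited result. For observable shared events, it bypasses MOC and removes the hypothesis that the modules are projections of the plant. That such plants are MOC becomes a by-product (Corollary~\ref{moc}).

The ingredients are not ours. The description of normality is folklore; see, e.g.,~\cite{faudes}. Lemma~\ref{proj} is the simplest case of the textbook distributive law~\cite{WC19}, and we prove it in full. The division into two inclusions is that of~\cite{KM}, and the first inclusion is well known; see, e.g.,~\cite[Lemma~20]{KMS15b}. Under MOC, our step is~\cite[Lemma~2]{KM} written as an equation. Our contribution is to count the other modules as a part of the supervisor.

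\section{Preliminaries and Definitions}
We fix a finite set $\Sigma$ of events and a subset $\Sigma_o$ of observable events. Every language comes with an alphabet $A\subseteq\Sigma$, possibly empty. The projection $P_B$ erases from a string all events outside $B$. If $X$ is over $A$, we regard $P_B(X)$ as a language over $A\cap B$. We have $P_AP_B=P_{A\cap B}$ and $P_B(\overline X)=\overline{P_B(X)}$, where the bar denotes prefix closure. We write $P$ for $P_{\Sigma_o}$, whatever the alphabet of its argument is.

The parallel composition of $X$ over $A$ and $Y$ over $B$ is the language
\[
  X\parallel Y=\{z\in(A\cup B)^*\mid P_A(z)\in X,\ P_B(z)\in Y\}
\]
over $A\cup B$. The operation is associative and commutative, because a string belongs to an iterated composition exactly when its projection to each alphabet belongs to the corresponding factor. Languages $X_1,\dots,X_n$ are \emph{nonconflicting} if $\overline{\|_i X_i}=\|_i\overline{X_i}$.

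Let $L$ be prefix-closed. A language $M\subseteq L$ is \emph{normal} with respect to $L$ if $\overline M=L\cap P^{-1}P(\overline M)$, that is, if
\[
  \overline M=L\parallel P(\overline M).
\]
Unions of normal languages are normal. Hence every $K\subseteq L$ has a largest normal sublanguage, denoted by $\supN(K,L)$.

\subsection{Modular Plants}
In what follows, $L_1,\dots,L_n$, with $n\ge2$, are prefix-closed languages over $\Sigma_1,\dots,\Sigma_n$, called \emph{modules}. We put $\Sigma=\bigcup_i\Sigma_i$, $L=\|_iL_i$, and $P_i=P_{\Sigma_i}$. An event is \emph{shared} if it belongs to at least two of the alphabets. As in~\cite{KM}, the observable events of module $i$ are those of $\Sigma_i\cap\Sigma_o$.

\subsection{Modified Observation Consistency}
\begin{defn}[\cite{KMh}]
The plant $L$ is \emph{MOC for $P_i$} if, whenever $s\in L$ and $t\in P_i(L)$ satisfy $P(t)=PP_i(s)$, some $s'\in L$ satisfies $P(s')=P(s)$ and $P_i(s')=t$.
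\end{defn}

With $w=P(s)$, the definition reads
\[
  P_i(L)\parallel\{P_i(w)\}\subseteq P_i(L\parallel\{w\})
  \quad\text{for all } w\in P(L);
\]
compare~\cite[Proposition~2]{MKMJ26}. The reverse inclusion always holds, because $PP_i=P_iP$. Taking unions over $w$, we see that MOC is the identity
\begin{equation}\label{eqmoc}
  P_i(L\parallel S)=P_i(L)\parallel P_i(S)
  \quad\text{for all } S\subseteq P(L).
\end{equation}

\section{Normal Supervisors for Local Specifications}
We need two elementary facts.

\begin{lem}\label{form}
Let $X$ be prefix-closed over $A$. A language $M\subseteq X$ is normal with respect to $X$ if and only if $\overline M=X\parallel S$ for some language $S$ over $A\cap\Sigma_o$.
\end{lem}
\begin{IEEEproof}
If $M$ is normal, take $S=P(\overline M)$. Conversely, $\overline M=X\parallel S$ gives $P(\overline M)\subseteq S$, and hence $\overline M\subseteq X\parallel P(\overline M)\subseteq X\parallel S=\overline M$.
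\end{IEEEproof}

\begin{lem}\label{proj}
For $X$ over $A$ and $Y$ over $B$, we have $P_A(X\parallel Y)=X\parallel P_A(Y)$.
\end{lem}
\begin{IEEEproof}
The inclusion $\subseteq$ follows from $P_BP_A=P_AP_B$. For the converse, let $x\in X$ and $y\in Y$ satisfy $P_B(x)=P_A(y)=a_1\cdots a_k$. Write $x=x_0a_1x_1\cdots a_kx_k$ and $y=y_0a_1y_1\cdots a_ky_k$, with $x_j\in(A-B)^*$ and $y_j\in(B-A)^*$. Then $x_0y_0a_1x_1y_1\cdots a_kx_ky_k$ belongs to $X\parallel Y$, and $P_A$ maps it to $x$.
\end{IEEEproof}

Here is the main theorem.

\begin{thm}\label{main}
Let $K_i\subseteq L_i$ be arbitrary languages, and put $K=\|_iK_i$ and $N_i=\supN(K_i,L_i)$.
\begin{enumerate}
\item If the $N_i$ are nonconflicting, then $\|_iN_i\subseteq\supN(K,L)$.
\item Suppose that each module $i$ satisfies one of the conditions
  \begin{enumerate}
  \item[(a)] the shared events in $\Sigma_i$ are observable;
  \item[(b)] $P_i(L)=L_i$, and $L$ is MOC for $P_i$.
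  \end{enumerate}
  Then $\supN(K,L)\subseteq\|_iN_i$.
\end{enumerate}
Under both hypotheses, $\supN(K,L)=\|_i\supN(K_i,L_i)$.
\end{thm}
\begin{IEEEproof}
1) Write $\overline{N_i}=L_i\parallel S_i$ with $S_i$ over $\Sigma_i\cap\Sigma_o$. Since the $N_i$ are nonconflicting,
\[
  \overline{\|_iN_i}=\|_i(L_i\parallel S_i)=L\parallel(\|_iS_i).
\]
By Lemma~\ref{form}, the sublanguage $\|_iN_i$ of $K$ is normal, and so it is contained in $\supN(K,L)$.

2) Let $M=\supN(K,L)$ and $S=P(\overline M)$, so that $\overline M=L\parallel S$. Fix $i$. Under~(a), put $E=(\|_{j\ne i}L_j)\parallel S$. Lemma~\ref{proj} gives
\begin{equation}\label{key}
  P_i(L\parallel S)=P_i(L_i\parallel E)=L_i\parallel P_i(E),
\end{equation}
and the alphabet of $P_i(E)$ is
\[
  \textstyle\Sigma_i\cap\bigl(\bigcup_{j\ne i}\Sigma_j\cup\Sigma_o\bigr)=\Sigma_i\cap\Sigma_o .
\]
Under~(b), identity~\eqref{eqmoc} gives $P_i(L\parallel S)=L_i\parallel P_i(S)$.

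In both cases, $\overline{P_i(M)}=P_i(L\parallel S)$ has the form required by Lemma~\ref{form}. The sublanguage $P_i(M)$ of $K_i$ is therefore normal with respect to $L_i$, and so $P_i(M)\subseteq N_i$. As this holds for every $i$, we get $M\subseteq\|_iN_i$.
\end{IEEEproof}

With (b) for all modules, this is~\cite[Theorem~3]{KM}. With (a) for all modules, it is~\cite[Theorem~8]{KM} without the hypothesis $P_i(L)=L_i$. That hypothesis can fail under (a), and it cannot be deleted from (b).

\begin{exmp}
Let $\Sigma_1=\Sigma_2=\{u\}$, $L_1=\{\eps,u\}$, and $L_2=K_1=K_2=\{\eps\}$. Then $L=\{\eps\}$ is MOC for both projections, and $P_1(L)\ne L_1$. If $u$ is observable, (a) holds and Theorem~\ref{main} applies. If $u$ is unobservable, then $N_1=\emptyset$, whereas $\supN(K,L)=\{\eps\}$.
\end{exmp}

\section{Recovering MOC}
The proof under (a) made no use of MOC. Applied to a single observation, it yields MOC, and hence~\cite[Lemma~5]{KM}.

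\begin{cor}\label{moc}
If the shared events in $\Sigma_i$ are observable, then $L$ is MOC for $P_i$.
\end{cor}
\begin{IEEEproof}
Let $w\in P(L)$. Equation~\eqref{key} holds for every $S$ over $\Sigma_o$; take $S=\{w\}$. Its left side is nonempty, and hence so is $P_i(E)$. Moreover, $P_i(E)=P_iP(E)\subseteq\{P_i(w)\}$. Thus $P_i(L\parallel\{w\})=L_i\parallel\{P_i(w)\}$, which contains $P_i(L)\parallel\{P_i(w)\}$.
\end{IEEEproof}

\section{Normal Supervisors for a Global Specification}\label{global}
Now let $K\subseteq L$ be arbitrary. Following~\cite{KMS15,KM}, choose an alphabet $\Sigma_\kappa\subseteq\Sigma$ that contains the shared events and satisfies $K=\|_iP_{i+\kappa}(K)$, where $P_{i+\kappa}$ is the projection to $\Sigma_i\cup\Sigma_\kappa$. As new modules, take any prefix-closed languages $L_i'$ over $\Sigma_i\cup\Sigma_\kappa$ with
\[
  P_{i+\kappa}(L)\subseteq L_i'\subseteq L_i\parallel\Sigma_\kappa^* .
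\]
Composing these inclusions over all $i$ gives $L\subseteq\|_iL_i'\subseteq L$, so the plant is unchanged.

\begin{cor}\label{glob}
If $\Sigma_\kappa\subseteq\Sigma_o$ and the languages $\supN(P_{i+\kappa}(K),L_i')$ are nonconflicting, then their parallel composition is $\supN(K,L)$.
\end{cor}
\begin{IEEEproof}
We have $P_{i+\kappa}(K)\subseteq L_i'$, and the events shared by the new modules are those of $\Sigma_\kappa$. Theorem~\ref{main} applies with condition~(a).
\end{IEEEproof}

The choice $L_i'=P_{i+\kappa}(L)$ gives~\cite[Theorem~11]{KM}, where this language is computed by composing $L_i$ with a coordinator. We may equally choose $L_i'=L_i\parallel\Sigma_\kappa^*$, which only adds self-loops to module $i$ and requires no coordinator.

\section{Controllable and Normal Supervisors}
For completeness, we add controllability. The arguments for it are the standard ones~\cite{WH91,Feng,SB11}.

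Let $\Sigma_{uc}\subseteq\Sigma$ be the set of uncontrollable events. A sublanguage $M$ of a prefix-closed language $X$ is \emph{controllable} with respect to $X$ if $\overline M\Sigma_{uc}\cap X\subseteq\overline M$. We denote the largest controllable and normal sublanguage by $\supCN$.

The projection $P_i$ is an \emph{$L$-observer} if, for all $s\in L$ and $t\in\Sigma_i^*$ with $P_i(s)t\in P_i(L)$, there is $v$ with $sv\in L$ and $P_i(v)=t$. It is \emph{locally control consistent} (LCC) if, whenever $sve\in L$ with $v\in(\Sigma-\Sigma_i)^*$ and $e\in\Sigma_i\cap\Sigma_{uc}$, we also have $sv'e\in L$ for some $v'\in(\Sigma_{uc}-\Sigma_i)^*$. Output control consistency requires $v$ itself to consist of uncontrollable events, and thus implies LCC.

\begin{thm}\label{cn}
Let $K_i\subseteq L_i$ and $K=\|_iK_i$, and let the languages $C_i=\supCN(K_i,L_i)$ be nonconflicting. Suppose that each module $i$ satisfies (a) or (b), and also one of
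\begin{enumerate}
\item[(c)] the shared events in $\Sigma_i$ are controllable;
\item[(d)] $P_i(L)=L_i$, and $P_i$ is an $L$-observer and LCC.
\end{enumerate}
Then $\supCN(K,L)=\|_iC_i$.
\end{thm}
\begin{IEEEproof}
Put $C=\|_iC_i$ and $M=\supCN(K,L)$. The regroupings in the proof of Theorem~\ref{main} apply to any normal languages, so $C$ and all $P_i(M)$ are normal. If they are also controllable, then supremality gives $C\subseteq M$ and $P_i(M)\subseteq C_i$ for all $i$, and we are done.

Let $s\in\overline C$, $e\in\Sigma_{uc}$, and $se\in L$. For every $i$, the string $P_i(se)\in L_i$ is $P_i(s)$ or $P_i(s)e$, and hence belongs to $\overline{C_i}$. Thus $se\in\|_i\overline{C_i}=\overline C$, and $C$ is controllable.

Let $s\in\overline M$, $e\in\Sigma_i\cap\Sigma_{uc}$, and $P_i(s)e\in L_i$. We claim that $sve\in L$ for some $v\in(\Sigma_{uc}-\Sigma_i)^*$. Under~(c), the event $e$ is not shared, and $v=\eps$ works. Under~(d), the observer property and prefix-closedness give $v\in(\Sigma-\Sigma_i)^*$ with $sve\in L$, and LCC lets us choose $v$ uncontrollable. Controllability of $M$ now yields $sve\in\overline M$. Hence $P_i(s)e\in\overline{P_i(M)}$, and $P_i(M)$ is controllable.
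\end{IEEEproof}

This contains Theorem~16 and Corollary~17 of~\cite{KM}. Applied to the modules $L_i'=P_{i+\kappa}(L)$ of Section~\ref{global}, it gives their Theorem~18 and Corollary~19.

\section{Conclusions}
The modular computation of supremal normal sublanguages rests on two ways of bracketing a parallel composition. Collecting the local supervisors gives a global supervisor. If the shared events are observable, collecting the global supervisor and the other modules gives a local one. This proves the theorem of Komenda and Masopust for observable shared events without MOC and with one hypothesis fewer. When MOC is assumed instead, it supplies the required identity directly.

\end{document}
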